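# Fermionic corrections to the charm quark mass dependent matrix elements in $\bar B\to X_s\gamma$ at four loops and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the virtual $\mathcal O(\alpha_s^{j+1}n_f^j)$ corrections to $\langle s\gamma|Q_{1,2}|b\rangle$ for every $j$. The result is exact in $z=m_c^2/m_b^2$, and each of the $j$ closed quark loops may have its own mass. At any order, the $\overline{\rm MS}$ amplitude is at most a two-fold integral of elementary functions. The case $j=1$ is an exact expression for the three-loop terms that Boughezal, Czakon and Schutzmeier gave as fits. For $j=2$ we work out the four-loop term explicitly at small $z$ (massless loops) and at large $z$. The $Q_2\to Q_7$ anomalous dimension at leading $n_f$ follows to all orders.

## 1. Introduction

The inclusive decay $\bar B\to X_s\gamma$ is loop induced in the Standard Model (SM) and is well described by the decay of a free $b$ quark. It therefore constrains many extensions of the SM. For $E_\gamma>1.6$ GeV, the experimental average and the latest prediction are [2,3]

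$$
\mathcal B^{\rm exp}=(3.49\pm0.19)\times10^{-4},\qquad \mathcal B^{\rm SM}=(3.54\pm0.14)\times10^{-4}.
$$

The perturbative calculation has three parts.

- **Matching.** The Wilson coefficients at the electroweak scale are known at next-to-next-to-leading order (NNLO); see [3] for references.
- **Mixing.** The NNLO anomalous dimension matrix was completed by the four-loop calculation of [4].
- **Matrix elements.** Those of the current-current operators $Q_{1,2}$ start at two loops [5,6]. At three loops, the part with a massless quark bubble was expanded for small $z$ in [7] and for large $z$ in [8]. Charm and bottom bubbles were computed numerically in [1] and confirmed in [9]. The whole three-loop vertex is now available semi-analytically [10], and the NNLO interference with $Q_7$ has been completed for physical $m_c$ [3].

Third-order terms have begun to appear for the photon spectrum [11]. To our knowledge, no part of the matrix elements of $Q_{1,2}$ has been computed beyond three loops.

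Here we obtain, at every loop order, all terms of these matrix elements with the maximal number of closed quark loops. The main result is Eq. (3.1). We use the known idea of writing a bubble chain as an integral over the gluon virtuality [12], and the large-$n_f$ renormalization method of [13], which was applied to four-quark operators without penguin mixing in [14]. The new ingredients are the virtuality distributions of the two-loop penguin diagrams, their exact $d$-dimensional tails, and the treatment of the penguin subdivergence to all orders.

Section 2 contains the derivation. Section 3 gives the general formula, its four-loop expansion and the comparison with earlier work. We conclude in Section 4. The limit $m_c\gg m_b$ is treated in the appendix.

## 2. Calculation

We use the five-flavour effective theory in the basis of [15], with anticommuting $\gamma_5$ in $d=4-2\epsilon$ and $m_s=0$. The operators needed are

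$$
\begin{aligned}
Q_1&=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ab_L), & Q_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\\
Q_4&=(\bar s_L\gamma_\mu T^ab_L)\textstyle\sum_q(\bar q\gamma^\mu T^aq), & Q_7&=\tfrac{e}{16\pi^2}m_b(\bar s_L\sigma^{\mu\nu}b_R)F_{\mu\nu}.
\end{aligned}
$$

We set $m_b=1$, $a_s=\alpha_s(\mu)/4\pi$, $\bar x=1-x$ and $\hat k=\gamma\cdot k$. For $b(p)\to s(p')\gamma(q,\varepsilon)$ we write

$$
\langle s\gamma|Q_2|b\rangle=r\,\frac{e}{8\pi^2}\,\bar u_sP_R\,\hat\varepsilon\hat q\,u_b,\qquad
r=\sum_{j\ge0}a_s^{j+1}\sum_{M_1,\dots,M_j}r^{(j+1)}_{M_1\dots M_j}.
\tag{2.1}
$$

Each $M_i$ runs over the masses of the $n_f$ flavours. Terms with fewer closed loops are omitted. The quantity computed in [1] is $r^{(2)}_M$.

### Diagrams and subdivergences

By colour, every closed quark loop needs at least two gluon vertices, and so does the open fermion line. With $j$ closed loops this uses all $2j+2$ powers of $g_s$. The diagrams are thus two-loop graphs with a chain of $j$ bubbles in the gluon line.

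A photon on a bubble gives zero by Furry's theorem. The charm loop at the weak vertex vanishes for a real photon unless exactly one end of the chain is attached to it. The other end is then on the $s$ or $b$ line. Replacing $Q_2$ by $Q_1$ multiplies every diagram by $-1/6$.

Let $k$ be the gluon momentum and $t=-k^2$. A subtracted bubble is

$$
P_M(t)=6e^{\gamma_E\epsilon}\Gamma(\epsilon)\int_0^1\!dx\,x\bar x\Big(\frac{\mu^2}{M^2+x\bar xt}\Big)^{\epsilon}-\frac1\epsilon .
$$

In the massless case,

$$
P_0=\frac{D\,(\mu^2/t)^\epsilon-1}{\epsilon},\qquad D=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)} .
\tag{2.2}
$$

The bare coupling is $a_0=a_s/(1-\frac{2n_fa_s}{3\epsilon})$. Together with the chain it gives

$$
A(t)=\frac{a_s}{1+\frac23a_s\sum_MP_M(t)} ,
$$

which is always understood as a power series in $a_s$.

With only the gluon attached, the charm loop is

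$$
\frac{g_sT^a}{24\pi^2}(1-\epsilon)\Big(P_c+\frac1\epsilon\Big)(k^2\gamma^\nu-\hat kk^\nu)P_L .
$$

The $k^\nu$ term drops out by the Ward identity. The pole is removed by the counterterm $\frac{2a_0}{3\epsilon}Q_4$, whose matrix element contains the same chain. The sum is an exchange between the vertices $\gamma^\nu P_L$ and $\gamma_\nu$, with factor

$$
-\tfrac23C_F\,A(t)N(t),\qquad N=(1-\epsilon)P_c-1 .
\tag{2.3}
$$

Counterterms proportional to $Q_{1,2}$ or their evanescent partners multiply matrix elements that vanish at order $(a_sn_f)^j$. The remaining four-quark counterterms, and that of the gluonic dipole operator, contribute only with fewer closed loops. This leaves the overall $Q_7$ counterterm.

### Photon emitted from the $s$ or $b$ quark

These diagrams form a gauge invariant set. Between the spinors, $\hat\varepsilon\hat q=\hat\varepsilon-2\varepsilon\cdot p$, so it is enough to find the coefficient of $\varepsilon\cdot p$. Only the two irreducible vertex graphs contribute to it.

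First replace $AN$ by $t^{-s}$. Assign Feynman parameters $x$, $y$ and $w=1-x-y$ to the lines with momenta $p-k$, $p'-k$ and $k$. The coefficients of $2\varepsilon\cdot p\,\bar u_sP_Ru_b$ in the numerators are

- $-2w[1-(1-\epsilon)x]$ for an internal $s$ quark,
- $2w[1+(1-\epsilon)x]+2\epsilon(1-w)$ for an internal $b$ quark.

The contribution to $r$ is therefore $\frac23C_FQ_d\,\mu^{2\epsilon}K(s,\epsilon)$, where

$$
K(s,\epsilon)=e^{\gamma_E\epsilon}\frac{\Gamma(s+\epsilon)}{\Gamma(s)}\int\!dx\,dy\,w^{s-1}
\left\{\frac{w[1-(1-\epsilon)x]}{(-xw-i0)^{s+\epsilon}}-\frac{w[1+(1-\epsilon)x]+\epsilon(1-w)}{(1-w-xw)^{s+\epsilon}}\right\}.
\tag{2.4}
$$

The pole at $s=0$ from $w\to0$ is cancelled by $1/\Gamma(s)$. Near $s=\epsilon=0$, the function $K$ is thus holomorphic apart from a term $c_d/(s+\epsilon)$. At $s=-\epsilon$ the parameter integral equals $4/[(1-\epsilon)(2-\epsilon)(3-\epsilon)]$, so

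$$
c_d=-\frac{4\epsilon\,e^{\gamma_E\epsilon}}{\Gamma(4-\epsilon)} .
\tag{2.5}
$$

At $\epsilon=0$, substitute $t=1/w-1-x$ in the second term of (2.4). The integration region becomes $0<x<X(t)$, where

$$
X=\tfrac12\big(\sqrt{t^2+4t}-t\big),\qquad t=\frac{X^2}{1-X}.
$$

The $x$ integrand is $(1+x)/(1+x+t)^2$. We obtain $K(s,0)=\mathcal K[t^{-s}]$, with

$$
\mathcal K[F]=\int_0^1\!dt\,(1-t)^2F(-t-i0)-\int_0^\infty\!dt\,w_d(t)F(t),
\tag{2.6}
$$

$$
w_d=X^2-\frac t{1+t}-\ln(1-X+X^2).
$$

Since $w_d\simeq 3/(2t^2)$ at large $t$, this functional is ultraviolet finite.

Now take $F=N\prod_iP_{M_i}$, and let $F_0$ be the same function with all masses set to zero.

- The difference $F-F_0$ falls like $1/t$ up to logarithms. It is a Mellin superposition of powers with ${\rm Re}\,s=\frac12$, in which $\epsilon$ can be set to zero.
- $F_0$ is a polynomial in (2.2). On it, the holomorphic part of $K$ produces finite differences in $s$ that tend to derivatives. The limit is $\mathcal K[F_0]$.
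- The pole part of $K$ is $c_d\int_1^\infty dt\,t^{-1-\epsilon-s}$.

Up to $\mathcal O(\epsilon)$, the loop integral is therefore $\mathcal K[F]+I_d$, with

$$
I_d=c_d\int_1^\infty\frac{dt}t\Big(\frac{\mu^2}t\Big)^{\epsilon}\big[(1-\epsilon)P_0-1\big]P_0^{\,j}.
\tag{2.7}
$$

### Photon emitted from the charm quark

Let $[abc]$ be the antisymmetrized product of $\hat a,\hat b,\hat c$, let $\nu$ stand for $\gamma^\nu$ inside such a bracket, and put $\alpha=2k\cdot q$. For an outgoing gluon, the charm loop is (compare [5])

$$
J^\nu=\frac{g_seQ_uT^a}{2\pi^2}(1+\epsilon)\,\mu^{2\epsilon}e^{\gamma_E\epsilon}\Gamma(1+\epsilon)
\int\!dx\,dy\,\frac{(x\bar x\,U^\nu+xy\,V^\nu)P_L}{(z-x\bar xk^2-xy\alpha)^{1+\epsilon}},
\tag{2.8}
$$

$$
\begin{aligned}
U^\nu&=k^2[\nu\varepsilon q]+k^\nu[\varepsilon kq],\\
V^\nu&=(k\cdot q)\big([\nu\varepsilon q]-[\nu\varepsilon k]\big)-(\varepsilon\cdot k)[\nu kq]+q^\nu[\varepsilon kq].
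\end{aligned}
$$

To see this, note that the two orderings of the bosons add up to twice the rank-three part of either one. The weak vertex multiplies this part by $6-d$. In the shifted numerator, the finite structures $(\varepsilon\cdot k)[\nu kq]$, $k^\nu[\varepsilon kq]$ and $q^\nu[\varepsilon kq]$ have coefficients $-2xy$, $2x\bar x$ and $2xy$. The two Ward identities fix the rest.

Choose $\varepsilon\cdot p=0$ and write $k=\alpha p'+\beta q+k_\perp$, with $\kappa=k_\perp^2=k^2-\alpha\beta$. The denominators of the remaining quark propagator are

$$
D_s=k^2-\beta,\qquad D_b=k^2+\alpha+\beta .
$$

For $Y=U,V$ we have $k\cdot Y=0$. The numerators are then $2p'\cdot Y+\hat k\gamma_\nu Y^\nu$ for the $s$ line and $2p\cdot Y-Y^\nu\gamma_\nu\hat k$ for the $b$ line.

Average over the $n=d-2$ directions of $k_\perp$. Use $\gamma_\nu[\nu ab]=n[ab]$ and, between the spinors, $[p'\varepsilon q]=\hat\varepsilon/2$. In units of $\bar u_sP_R\hat\varepsilon u_b$ the numerators are:

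| line | $U$ | $V$ |
|---|---|---|
| $s$ | $k^2-\frac{\alpha\beta}2-\frac{\alpha k^2}2$ | $-\frac{\alpha\beta}2-\frac\kappa n+\frac n2\alpha k^2$ |
| $b$ | $k^2-\frac{\alpha\beta}2-\frac{\alpha^2}2-(n-\frac12)\alpha k^2$ | $-\frac{\alpha\beta}2-\frac\kappa n+\frac n2\alpha k^2+\frac{2-n}2\alpha^2$ |

The rest of the integrand depends only on $k^2$ and $\alpha$. A numerator term $\alpha D_{s,b}$ therefore integrates to a multiple of $q^2=0$. This allows us to eliminate $\beta$. After division by the gluon denominator $k^2$, the four entries become

$$
\begin{aligned}
\tau^s_U&=1-\alpha, &\tau^s_V&=-\tfrac1n+\big(\tfrac n2+\tfrac1n-\tfrac12\big)\alpha,\\
\tau^b_U&=1-(n-1)\alpha, &\tau^b_V&=-\tfrac1n+\big(\tfrac n2-\tfrac1n+\tfrac12\big)\alpha+\big(\tfrac32-\tfrac n2-\tfrac1n\big)\tfrac{\alpha^2}{k^2}.
\end{aligned}
\tag{2.9}
$$

At $n=2$ both lines give $\tau_U=1-\alpha$ and $\tau_V=\alpha-\frac12$.

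Next integrate over $\beta$ at fixed $\alpha$ and $\kappa$. The singularities of any causal function $f(k^2,\alpha)$ lie below the real $\beta$ axis for $\alpha>0$ and above it for $\alpha<0$. The pole of $1/D_s$ lies on the opposite side only for $0<\alpha<1$. That of $1/D_b$ does so only for $-1<\alpha<0$. Taking these residues gives

$$
\int\!\frac{d^dk}{i\pi^{d/2}}\frac{f(k^2,\alpha)}{-D_{s,b}}=\frac1{\Gamma(1-\epsilon)}\int_0^\infty\!dt\int\!d\alpha\,(-\kappa)^{-\epsilon}f(-t,\alpha).
\tag{2.10}
$$

For the $s$ line, $0<\alpha<1$ and $-\kappa=(1-\alpha)t$. For the $b$ line, $-X<\alpha<0$ and $-\kappa=(1+\alpha)t-\alpha^2$.

Put $y=\bar x\eta$ and symmetrize in $x\leftrightarrow\bar x$. The two lines together contribute $-4C_FQ_u\int_0^\infty dt\,A(t)\,w_u(t;\epsilon)$ to $r$, where

$$
w_u=\frac{(1+\epsilon)\mu^{4\epsilon}e^{2\gamma_E\epsilon}\Gamma(1+\epsilon)}{2\,\Gamma(1-\epsilon)}
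\int_{-X}^1\!\frac{d\alpha}{(-\kappa)^{\epsilon}}\int_0^1\!d\eta\,dx\,\frac{x\bar x\,(\tau_U+\eta\tau_V)}{[z+x\bar x(t-\eta\alpha)-i0]^{1+\epsilon}} .
\tag{2.11}
$$

For the limit $\epsilon\to0$ define

$$
B_M(t)=\int_0^1\!dx\,\ln\Big(1+\frac{x\bar xt}{M^2}\Big)=2\theta\coth\theta-2,\qquad t=4M^2\sinh^2\theta .
$$

With $\sigma=\eta\alpha$ the $\alpha$ integral is elementary, and

$$
w_u(t)=\frac12\int_{-X}^1\!d\sigma\,g(\sigma)\,B_c'(t-\sigma-i0),
\tag{2.12}
$$

$$
g(\sigma)=\begin{cases}-(1+\sigma)\ln\sigma-\frac32(1-\sigma),&\sigma>0,\\[2pt]
(1+\sigma)\ln\frac X{|\sigma|}+\big(X-\frac12\big)\big(1+\frac\sigma X\big),&\sigma<0.\end{cases}
$$

The $t$ integral diverges only at infinity, where we need (2.11) for general $\epsilon$. In that limit $X\to1$ and $\eta$ can be replaced by $\frac12$. Adding the points $\alpha=\pm\xi$ in (2.9) gives

$$
\sum_{s,b}\big(\tau_U+\tfrac12\tau_V\big)=\big(2-\tfrac1n\big)(1-\epsilon\xi).
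$$

This is integrated over $0<\xi<1$ with weight $(1-\xi)^{-\epsilon}$. Up to terms suppressed by another power of $t$, we find $w_u=c_u\,t^{-1}(\mu^2/t)^{2\epsilon}$, with

$$
c_u=\frac{(1+\epsilon)(3-4\epsilon)\,e^{2\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{2(1-\epsilon)(2-\epsilon)\,\Gamma(2-2\epsilon)} .
\tag{2.13}
$$

Split the integral at a large $t=\Lambda$. Below $\Lambda$ we may set $\epsilon=0$. Above it we may neglect the masses, which leaves

$$
I_u=c_u\int_\Lambda^\infty\frac{dt}t\Big(\frac{\mu^2}t\Big)^{2\epsilon}P_0^{\,j}.
\tag{2.14}
$$

### The overall divergence

In (2.7) and (2.14), use $P=P_0(t)$ as the integration variable. Then $dt/t=-dP/(1+\epsilon P)$, and $t=\infty$ corresponds to $P=-1/\epsilon$. Both integrands become polynomials. Up to $\mathcal O(\epsilon)$,

$$
I_d=\frac{(-1)^j(j+1+\epsilon)\,G_d(\epsilon)}{(j+1)(j+2)\,\epsilon^{j+1}},\qquad
I_u=\frac34\frac{P_0(\Lambda)^{j+1}}{j+1}+\frac{(-1)^j\,G_u(\epsilon)}{(j+1)(j+2)\,\epsilon^{j+1}} .
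\tag{2.15}
$$

Here $G_d=-c_d/(\epsilon D)$ and $G_u=c_u/D^2$. With $\Omega=\Gamma(1-2\epsilon)/[\Gamma(1+\epsilon)\Gamma(1-\epsilon)^3]$,

$$
\begin{aligned}
G_d&=\frac{4(3-2\epsilon)(1-2\epsilon)\,\Omega}{3(3-\epsilon)(2-\epsilon)(1-\epsilon)^2}
=\tfrac23+\tfrac19\epsilon-\tfrac{37}{54}\epsilon^2+\big(\tfrac43\zeta_3-\tfrac{479}{324}\big)\epsilon^3+\dots,\\
G_u&=\frac{(1+\epsilon)(3-4\epsilon)(3-2\epsilon)^2(1-2\epsilon)\,\Omega}{18(2-\epsilon)(1-\epsilon)^3}
=\tfrac34-\tfrac18\epsilon-\tfrac{79}{48}\epsilon^2+\big(\tfrac32\zeta_3-\tfrac{413}{288}\big)\epsilon^3+\dots
\end{aligned}
\tag{2.16}
$$

The poles in (2.15) depend neither on $\mu$ nor on the masses, so the $Q_7$ counterterm removes them. For $j=1$ they agree with the counterterm in Eq. (21) of [7].

Let $G_{d,k}$ and $G_{u,k}$ be the Taylor coefficients of (2.16). The finite constants left by the subtraction are $(-1)^jC_j^{d,u}$, where

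$$
C^d_j=\frac{(j+1)G_{d,j+1}+G_{d,j}}{(j+1)(j+2)},\qquad C^u_j=\frac{G_{u,j+1}}{(j+1)(j+2)} .
\tag{2.17}
$$

## 3. Results

Collecting the pieces with $C_F=\frac43$, $Q_d=-\frac13$ and $Q_u=\frac23$ gives our main result. **For every $j\ge0$ and arbitrary $z$, $\mu$ and $M_1,\dots,M_j$,**

$$
\boxed{\;r^{(j+1)}_{M_1\dots M_j}=-\Big(\frac23\Big)^{j}\left\{\frac8{27}\Big[(-1)^j\,\mathcal K\big[(P_c-1)\Pi\big]+C^d_j\Big]+\frac{32}9\Big[(-1)^j\,\mathcal U[\Pi]+C^u_j\Big]\right\}\;}
\tag{3.1}
$$

Here $\Pi=\prod_{i=1}^jP_{M_i}$, the functional $\mathcal K$ is defined in (2.6), and

$$
\mathcal U[\Pi]=\lim_{\Lambda\to\infty}\left\{\int_0^\Lambda\!dt\,w_u(t)\,\Pi(t)+\frac34\frac{P_0(\Lambda)^{j+1}}{j+1}\right\},
$$

with $w_u$ from (2.12). All bubbles are now four-dimensional:

$$
P_M=\ln\frac{\mu^2}{M^2}-\frac13-\Big(1-\frac{2M^2}t\Big)B_M(t),\qquad P_0=\ell-\ln t,\qquad \ell=\frac53+\ln\mu^2 .
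$$

The constants through four loops are:

| $j$ | 0 | 1 | 2 |
|---|---|---|---|
| $C_j^d$ | $\frac7{18}$ | $-\frac{17}{81}$ | $\frac{\zeta_3}3-\frac{553}{1296}$ |
| $C_j^u$ | $-\frac1{16}$ | $-\frac{79}{288}$ | $\frac{\zeta_3}8-\frac{413}{3456}$ |

For $j=1$, the choices $M=0,m_b,m_c$ give the three functions fitted in [1], now for all $z$ and with their imaginary parts. A change of quark mass scheme affects only terms with fewer closed loops.

### Massless loops

Since $P_0^j=\partial_s^j(e^{\ell s}t^{-s})|_{s=0}$, all orders follow from the Borel function

$$
R(s,z)=-\tfrac8{27}\,\mathcal K\big[(P_c-1)t^{-s}\big]-\tfrac{32}9\int_0^\infty\!dt\,t^{-s}w_u(t).
$$

In terms of it,

$$
r^{(j+1)}_{0\dots0}=\Big(-\frac23\Big)^j\partial_s^j\Big[e^{\ell s}R(s,z)+\frac8{3s}\Big]_{s=0}-\Big(\frac23\Big)^j\Big(\frac8{27}C_j^d+\frac{32}9C_j^u\Big).
\tag{3.2}
$$

For $z>0$ the kernels are bounded at $t=0$. At large $t$, both $w_d$ and $w_u-3/(4t)$ are $\mathcal O(t^{-2}\ln t)$. Hence $R+8/(3s)$ is analytic for $|{\rm Re}\,s|<1$. In particular, these diagrams have no renormalon at $s=\frac12$, which would signal an ambiguity linear in $\Lambda_{\rm QCD}$.

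To evaluate $R$, apply the Mellin–Barnes formula to $z+x\bar xt$ in $P_c$ and $B_c'$, and move the contour past $v=0$. For small $|s|$,

$$
R(s,z)=R(s,0)-\frac89\int\limits_{{\rm Re}\,v=1/2}\!\frac{dv}{2\pi i}\,z^v\,\frac{\Gamma(-v)\Gamma(1+v)\Gamma(1-v)^2}{\Gamma(2-2v)}
\left[\frac{(1-v)K(s+v)}{v(3-2v)}+4W(s,v)\right],
\tag{3.3}
$$

$$
R(s,0)=-\tfrac8{27}\big[(\ell-1)K(s)+K'(s)\big]-\tfrac{32}9W(s,0).
$$

Here $K(s)=\mathcal K[t^{-s}]$, and

$$
W(s,v)=\frac12\int_0^\infty\!\frac{dt}{t^s}\int_{-X}^1\!d\alpha\int_0^1\!d\eta\,\frac{1-\alpha+\eta(\alpha-\frac12)}{(t-\eta\alpha-i0)^{1+v}} .
$$

Both reduce to Euler beta functions.

- In $K$, write $\ln(1-X+X^2)=\ln(1-X)+\ln(1+t)$ and integrate the $X$-dependent terms by parts in $X$.
- In $W$ with $\alpha>0$, integrate over $t$ first.
- In $W$ with $\alpha<0$, put $t=|\alpha|\vartheta$, so that $|\alpha|<\vartheta/(1+\vartheta)$. Then integrate over $\alpha$, $\eta$ and $\vartheta$ in this order.

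With $\lambda=s+v$ the results are

$$
K(s)=\frac{2e^{i\pi s}}{(1-s)(2-s)(3-s)}+\frac{\Gamma(1+s)}{1-s}\left[\Gamma(1-s)-\frac{2(5-3s)\Gamma(2-2s)}{\Gamma(4-s)}\right],
\tag{3.4}
$$

$$
\begin{aligned}
W(s,v)=\frac{\Gamma(\lambda)}{4(1-\lambda)^2(2-\lambda)^2}\bigg\{&e^{i\pi\lambda}(4-3\lambda+\lambda^2)\frac{\Gamma(1-s)}{\Gamma(1+v)}\\
&+(1-\lambda)(8-5\lambda)\frac{2h_1-h_2}{1-v}+2\lambda(3-2\lambda)\frac{h_2-h_1}v\bigg\},
\end{aligned}
\tag{3.5}
$$

where $h_1=\Gamma(2-2\lambda)/\Gamma(1-\lambda)$ and $h_2=\Gamma(2-\lambda-s)/\Gamma(1-s)$.

### The four-loop term

At $z=0$ we need only the Taylor series

$$
\begin{aligned}
K(s)={}&-\tfrac13+\big(\tfrac{11}9+\tfrac{i\pi}3\big)s+\big(\tfrac{92}{27}-\tfrac{10}3\zeta_2+\tfrac{11i\pi}{18}\big)s^2\\
&+\big[\tfrac{913}{162}-\tfrac{29}{18}\zeta_2-\tfrac{10}3\zeta_3+i\pi\big(\tfrac{85}{108}-\tfrac13\zeta_2\big)\big]s^3+\dots,\\
sW(s,0)={}&\tfrac34+\big(\tfrac58+\tfrac{i\pi}4\big)s+\big(\tfrac{19}{16}+\tfrac18\zeta_2+\tfrac{9i\pi}{16}\big)s^2
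+\big(\tfrac{65}{32}-\tfrac98\zeta_2-\tfrac18\zeta_3+\tfrac{15i\pi}{16}\big)s^3+\dots
\end{aligned}
$$

For $\mu=m_b$, Eq. (3.2) gives

$$
r^{(1)}=-\frac{1666}{243}-\frac{80}{81}i\pi,\qquad r_0^{(2)}=\frac{67454}{6561}-\frac{124\pi^2}{729}+\frac{220}{81}i\pi ,
$$

which are the values of [6] and [7]. The next term is new:

$$
r^{(3)}_{00}\Big|_{z=0}=-\frac{169067}{6561}+\frac{2800\pi^2}{2187}+\frac{2032}{729}\zeta_3-i\pi\Big(\frac{18608}{2187}-\frac{32\pi^2}{729}\Big).
\tag{3.6}
$$

For $0<z<\frac14$ we close the contour in (3.3) to the right. The poles lie at $v=m$, $m-s$, $m+\frac12-s$ and $m+1-2s$, with $m=1,2,\dots$ Let $\delta$ denote the difference from the value at $z=0$, and put $L=\ln z$ and $L'=\ln16z$. The first two orders in $z$ are

$$
\begin{aligned}
\tfrac9{16}{\rm Re}\,\delta R={}&z\Big\{\tfrac{L^3}6+\tfrac{L^2}2+(6-9\zeta_2)L+8-5\zeta_2-6\zeta_3\\
&\quad+s\Big[-\tfrac{L^4}{12}-\tfrac{L^2}2+(9-9\zeta_2-7\zeta_3)L+18-17\zeta_2-6\zeta_3-\tfrac{171}4\zeta_4\Big]+s^2X_1+\dots\Big\}\\
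&+4\zeta_2\,z^{3/2}\,\frac{e^{-sL'}\,\Gamma(1+2s)}{\Gamma(1+s)^2\cos\pi s}\Big[\frac3{3-2s}+\frac{12s}{(1-2s)^2}\Big]+\dots
\end{aligned}
$$

We have carried the expansion through $z^3$. The $s^0$ and $s^1$ terms reproduce every coefficient of ${\rm Re}\,r^{(1)}$ [6] and ${\rm Re}\,r_0^{(2)}$ [7] to that order, including the half-integer powers.

Write the $s^2$ term of $\frac9{16}{\rm Re}\,\delta R$ as $\sum_mX_mz^m$. Then, for any $\mu$,

$$
{\rm Re}\,\delta r^{(3)}_{00}=\frac{128}{81}\sum_mX_mz^m-\frac43\,\ell\,{\rm Re}\,\delta r_0^{(2)}-\frac49\,\ell^2\,{\rm Re}\,\delta r^{(1)},
\tag{3.7}
$$

with

$$
\begin{aligned}
X_1={}&\tfrac{L^5}{40}-\tfrac{L^4}{24}+\tfrac{L^3}3-3\zeta_3L^2+(18-7\zeta_2-3\zeta_3-58\zeta_4)L\\
&+\tfrac{95}2-\tfrac{47}2\zeta_2-\zeta_3-\tfrac{61}2\zeta_4-101\zeta_5-49\zeta_2\zeta_3,\\[3pt]
X_{3/2}={}&4\zeta_2\big(\tfrac12L'^2-\tfrac{38}3L'+\tfrac{436}9+4\zeta_2\big),\\[3pt]
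X_2={}&\tfrac{L^5}{40}-\tfrac{L^4}{24}-\tfrac{11}{12}L^3+\big(\tfrac{45}8-3\zeta_3\big)L^2-\big(\tfrac{109}8+3\zeta_2-5\zeta_3+22\zeta_4\big)L\\
&+\tfrac{525}{16}+\tfrac{23}2\zeta_2+\tfrac{11}2\zeta_3+76\zeta_4-8\zeta_5+8\zeta_2\zeta_3,\\[3pt]
X_{5/2}={}&\zeta_2\big(\tfrac{140}3L'-\tfrac{5216}{45}\big),\\[3pt]
X_3={}&-\tfrac23L^4-\tfrac79L^3+\tfrac{349}{36}L^2-\big(\tfrac{15517}{1296}+\tfrac{17}9\zeta_2-\tfrac{83}3\zeta_3\big)L\\
&-\tfrac{177629}{3888}-\tfrac{413}{54}\zeta_2+\tfrac{223}9\zeta_3-\tfrac{99}4\zeta_4 .
\end{aligned}
$$

At the reference point of [1], $z=0.068$ and $\mu=m_b$, these truncated series give

$$
{\rm Re}\,r^{(1)}\simeq-4.47,\qquad {\rm Re}\,r^{(2)}_0\simeq6.70,\qquad {\rm Re}\,r^{(3)}_{00}\simeq-8.1 .
$$

The second number agrees with the fit in [1]. The $z^3$ term contributes about $-0.01$ to the third.

For orientation, we apply naive non-abelianization [16], $n_f\to-\frac32\beta_0=-\frac{23}2$, with $\alpha_s=0.22$. The two-, three- and four-loop terms are then in the ratio $1:0.30:0.07$.

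### Anomalous dimension

Put $x_f=\frac23n_fa_s$. Replacing $-\frac23AN$ in (2.3) by $A/a_s$ gives the matrix element of $Q_4$ at order $(a_sn_f)^j$, in the normalization of (2.1):

$$
r_4=-C_FQ_d\Big\{\mathcal K[A/a_s]-\sum_j\frac{G_{d,j}\,x_f^j}{j+1}\Big\}.
$$

At leading $n_f$, the function $A$ is independent of $\mu$. Also $dP_c/d\ln\mu^2=1$ and $da_s/d\ln\mu^2=a_sx_f$. Differentiating (3.1) then yields $\mu\,dr/d\mu=-\frac43a_sr_4-\gamma_{27}$, with

$$
\gamma_{27}=C_Fa_s\left\{\frac{8Q_u}{x_f}\int_0^{x_f}\!dx\,G_u(x)-\frac43Q_d\Big[G_d(x_f)+\frac1{x_f}\int_0^{x_f}\!dx\,x\,G_d(x)\Big]\right\}.
\tag{3.8}
$$

In the usual effective basis, $\gamma_{27}^{\rm eff}=\gamma_{27}-\frac{16}{27}a_s$ at this order. Expanding,

$$
\gamma^{\rm eff}_{27}=\frac{416}{81}a_s-\frac{88}{729}n_fa_s^2-\frac{12496}{6561}n_f^2a_s^3+\Big(\frac{2240}{2187}\zeta_3-\frac{61708}{59049}\Big)n_f^3a_s^4+\dots
$$

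The first three terms agree with Eqs. (5.9)–(5.11) of [4], the third being a four-loop quantity. The last one is a new five-loop coefficient.

## 4. Conclusions

We have extended the three-loop fermionic corrections of [1,7] to all loop orders, with exact dependence on the charm mass and on the mass in each closed loop. Equation (3.1) needs only two fixed kernels and the Taylor coefficients of two explicit functions. It reproduces the known two- and three-loop expansions that we compared with, including the massive ones in the appendix, as well as the $n_f^2$ part of the four-loop mixing.

The explicit new results are the four-loop matrix element in (3.6), (3.7) and (A.3), and the all-order anomalous dimension (3.8). No independent calculation of the finite four-loop terms is available for comparison.

Our results cover the virtual terms with the maximal number of closed quark loops. A branching ratio at $\mathcal O(\alpha_s^3)$ would also require the other colour structures, real radiation and the Wilson coefficients at that order, so we do not update the SM prediction.

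## A. Contributions in the limit $m_c\gg m_b$

We set $\mu=m_b$ and drop terms that vanish as $z\to\infty$.

Inside $\mathcal K$, we may replace $P_c$ by $-L$. Equation (3.4) gives

$$
\mathcal K[1]=-\tfrac13,\qquad \mathcal K[P_0]=\tfrac23+\tfrac{i\pi}3,\qquad \mathcal K[P_0^2]=\tfrac{269}{27}-\tfrac{10\pi^2}9+\tfrac{7i\pi}3 .
$$

In terms of the two-loop function $b(z)$ of [6], $\mathcal K[P_b-P_0]=-\frac{27}4b(1)$, where ${\rm Re}\,b(1)\simeq0.0316$.

The functional $\mathcal U$ is dominated by $t\gtrsim z$. There $w_u=\frac34B_c'(t)$, and a $b$ loop counts as massless. Put $\tau=t/z$ and $B=B_c$, so that $P_c=-L-\frac13-B+2B/\tau$ and $\tau(\tau+4)\,dB/d\tau=\tau-2B$. After partial integration we need

$$
\int_0^\infty\!d\tau\,\tau^{-s}\frac{dB}{d\tau}=\frac{\Gamma(s)\Gamma(1-s)\Gamma(1+s)^2}{\Gamma(2+2s)},
$$

$$
\int_0^\infty\!\frac{d\tau}{\tau^2}\Big\{B^2,\;B^2\ln\tau,\;B^3,\;\frac{B^3}\tau\Big\}=\Big\{\frac12,\;\frac74,\;\frac{6\zeta_3-2}5,\;\frac{19-12\zeta_3}{140}\Big\}.
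$$

The last four integrals follow by using $\coth\theta$ as the variable, integrating by parts, and inserting $\int_0^\infty d\theta\,\theta^3/\sinh^2\theta=\frac32\zeta_3$. We obtain

$$
\begin{aligned}
\mathcal U[P_0]&=\tfrac38L^2+\tfrac14L+\tfrac{37}{24},\qquad \mathcal U[P_c]=\tfrac38L^2+\tfrac14L+\tfrac5{12},\\
\mathcal U[P_0^2]&=-\tfrac14(L^3+L^2)-\tfrac{37}{12}L-\tfrac{541}{108}+3\zeta_3,\\
\mathcal U[P_0P_c]&=-\tfrac14(L^3+L^2)-\tfrac{47}{24}L-\tfrac{139}{432}-\tfrac32\zeta_3,\\
\mathcal U[P_c^2]&=-\tfrac14(L^3+L^2)-\tfrac56L+\tfrac{779}{1890}-\tfrac{48}{35}\zeta_3 .
\end{aligned}
\tag{A.1}
$$

At three loops, Eq. (3.1) becomes

$$
\begin{aligned}
{\rm Re}\,r_0^{(2)}&=\tfrac89L^2+\tfrac{112}{243}L+\tfrac{27650}{6561},\\
r_c^{(2)}&=\tfrac{200}{243}L^2+\tfrac{128}{243}L+\tfrac{11018}{6561},\\
r_b^{(2)}&=r_0^{(2)}+\tfrac43(L+1)\,b(1).
\end{aligned}
\tag{A.2}
$$

The first line agrees with [8]. The other two agree with the numerical results in the appendix of [1], whose leading terms are $0.823045L^2+0.526749L+1.67932$ and $0.888889L^2+0.503085L+4.25648$.

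At four loops we find

$$
\begin{aligned}
{\rm Re}\,r^{(3)}_{00}&=\tfrac{32}{81}(L^3+L^2)+\tfrac{40576}{6561}L+\tfrac{186455}{19683}-\tfrac{320\pi^2}{2187}(L+1)-\tfrac{3632}{729}\zeta_3,\\
{\rm Re}\,r^{(3)}_{0c}&=\tfrac{32}{81}L^3+\tfrac{224}{729}L^2+\tfrac{2192}{729}L+\tfrac{14831}{19683}+\tfrac{1552}{729}\zeta_3,\\
r^{(3)}_{cc}&=\tfrac{256}{729}(L^3+L^2)+\tfrac{320}{243}L-\tfrac{279899}{688905}+\tfrac{49136}{25515}\zeta_3,\\
r^{(3)}_{bM}&=r^{(3)}_{0M}+\tfrac{32}{243}(L+1)\,\mathcal K\big[(P_b-P_0)P_M\big].
\end{aligned}
\tag{A.3}
$$

Since $r^{(3)}_{M_1M_2}$ is symmetric, this covers all six combinations of loop masses.

## References

1. R. Boughezal, M. Czakon and T. Schutzmeier, arXiv:0707.3090.
2. M. Misiak et al., arXiv:2608.29863.
3. M. Czaja et al., arXiv:2608.29864.
4. M. Czakon, U. Haisch and M. Misiak, hep-ph/0612329.
5. C. Greub, T. Hurth and D. Wyler, hep-ph/9603404.
6. A. J. Buras, A. Czarnecki, M. Misiak and J. Urban, hep-ph/0105160 and hep-ph/0203135.
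7. K. Bieri, C. Greub and M. Steinhauser, hep-ph/0302051.
8. M. Misiak and M. Steinhauser, hep-ph/0609241.
9. M. Misiak, A. Rehman and M. Steinhauser, arXiv:2002.01548.
10. M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2309.14706; C. Greub et al., arXiv:2303.01714 and arXiv:2407.17270.
11. M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2603.15751.
12. M. Neubert, hep-ph/9412265; P. Ball, M. Beneke and V. M. Braun, hep-ph/9502300.
13. A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277; D. J. Broadhurst, Z. Phys. C 58 (1993) 339.
14. N. Pott, hep-ph/9710503.
15. K. G. Chetyrkin, M. Misiak and M. Münz, hep-ph/9612313.
16. D. J. Broadhurst and A. G. Grozin, hep-ph/9410240.
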